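\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\length}{length}

\title[Semiample perturbations via multiplicities]
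{Semiample perturbations via multiplicities on strata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G17, 14E30, 14B05}
\keywords{Semiample divisor, log canonical pair, multiplicity, Izumi inequality}

\begin{document}

\begin{abstract}
We give a short proof of Lee's semiample perturbation theorem for projective sub-lc subpairs that admit a projective log resolution. One argument covers all ground fields. It combines prime avoidance with a multiplicity estimate proved by blowing up, and it needs neither $F$-singularities nor descent.
\end{abstract}
\maketitle

\section{Introduction}

Let $\K\in\{\Q,\R\}$, and let $D$ be a semiample $\K$-divisor on a projective log canonical pair $(X,\Delta)$. One often needs to add an effective representative of $D$ to the boundary while keeping the pair log canonical. Bertini's theorem provides such a representative in characteristic zero, but it fails for base point free systems in characteristic $p>0$.

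Given a log resolution, Tanaka constructed the representative when the ground field is $F$-finite and has an infinite perfect subfield \cite[Theorem 1]{Tan17}. His proof studies Frobenius trace maps in families. It also uses $F$-adjunction \cite{Sch09} and the theorem that $F$-pure pairs are log canonical \cite{HW02}. Lee recently removed all assumptions on the field \cite[Theorem 1.2]{Lee26}. Lee's proof reaches the setting of Tanaka's theorem through the $\Gamma$-construction \cite{Mur21} and a separable extension, and returns by Galois descent and purely inseparable descent. Since the final statement does not involve the characteristic, it is natural to ask the following.

\begin{question}\label{ques:direct}
Can semiample perturbations be constructed directly over the ground field, by an argument that is independent of the characteristic?
\end{question}

We answer Question \ref{ques:direct} by giving such a proof of Lee's theorem in its full generality.

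\begin{theorem}[{\cite[Theorem 1.2]{Lee26}}]\label{thm:main}
Let $k$ be any field, and let $(X,\Delta)$ be a projective sub-lc subpair over $k$ that has a projective log resolution. Fix $\K\in\{\Q,\R\}$, a semiample $\K$-Cartier $\K$-divisor $D$ on $X$, and $0<\epsilon<1$. Then some effective $\K$-Cartier $\K$-divisor $D_\epsilon\sim_{\K}D$ satisfies
\begin{equation}\label{eq:main-bound}
(1-\epsilon)A_{X,\Delta}(E)\leq A_{X,\Delta+D_\epsilon}(E)\leq A_{X,\Delta}(E)
\end{equation}
for all prime divisors $E$ over $X$.
\end{theorem}

The proof rests on one local inequality. Let $S$ be a reduced simple normal crossing divisor on a regular variety $Y$, let $y$ be the generic point of the center of $E$, and let $Z$ be the smallest stratum of $(Y,S)$ through $y$. Proposition \ref{prop:local} shows that
\begin{equation}\label{eq:local}
\ord_E G\leq\mult_y(G|_Z)\,A_{Y,S}(E)
\end{equation}
for every effective Cartier divisor $G$ not containing $Z$. Multiplicities are bounded by degrees. Hence, for a semiample Cartier divisor $L$ on $X$, there is a constant $C$ such that $\ord_E(\frac1mG)\leq CA_{X,\Delta}(E)$ for \emph{every} $m>0$ and \emph{every} $G\in|mL|$ missing a fixed finite set of points. Prime avoidance gives $N$ such divisors $G_i\in|m_iL|$, of which at most $\dim X$ pass through any point. The average $\frac1N\sum_i\frac1{m_i}G_i$ then satisfies the same bound with $C$ replaced by $(\dim X)C/N$.

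The idea of averaging many divisors, few of which pass through any point, is Tanaka's \cite[\S1]{Tan17}. He takes the divisors in a single linear system, and obtains the uniform bound from $F$-singularities in families. The assumptions on the field come from these two steps. The bound supplied by \eqref{eq:local} holds over every field and is uniform in $m$, which lets us vary the degrees when the field is finite. We use no result of \cite{Tan17} or \cite{Lee26}, so Tanaka's theorem is reproved as well.

For $S=0$, the inequality \eqref{eq:local} is a well-known Izumi-type estimate; see \cite[Proposition 5.10]{JM12} and Zhuang's refinement \cite{Zhu18} in characteristic zero. Over $\C$, the general case follows from this one by inversion of adjunction \cite{EMY03}. Bounding log canonical thresholds by degrees is also classical \cite[\S5.3]{Vie95}. Our direct proof of \eqref{eq:local} borrows two standard devices: the Gauss extension of a valuation to $Y\times\A^1$, as in \cite[\S4]{BHJ17}, and repeated blowing up in the chart of an element of value one, as in N\'eron's smoothening process \cite[Chapter 3]{BLR90}.

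Section \ref{sec:preliminaries} contains the conventions and two elementary lemmas. We prove \eqref{eq:local} in Section \ref{subsec:local} and deduce Theorem \ref{thm:main} in Section \ref{subsec:perturbations}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Notation}\label{subsec:notation}

Our conventions agree with those of \cite{Lee26}. Varieties are integral, separated, and of finite type over a field. They need not be geometrically integral, and points need not be closed. Linear systems are taken over the ground field. A Cartier divisor is \emph{semiample} if some positive multiple is base point free. A $\K$-Cartier $\K$-divisor $D$ is \emph{semiample} if $D\sim_{\K}\sum_jb_jL_j$ for finitely many $b_j\in\K_{>0}$ and semiample Cartier divisors $L_j$.

In a \emph{subpair} $(X,\Delta)$, the variety $X$ is normal, $\Delta$ is an $\R$-divisor that need not be effective, and $K_X+\Delta$ is $\R$-Cartier. Let $E$ be a prime divisor on a normal birational model $h\colon W\to X$. We denote its center by $\Cent_XE$ and its valuation by $\ord_E$. Its \emph{log discrepancy} $A_{X,\Delta}(E)$ is one minus the coefficient of $E$ in the \emph{crepant pullback} $h^*(K_X+\Delta)-K_W$. The subpair is \emph{sub-lc} if all log discrepancies are nonnegative. If $G$ is $\R$-Cartier, then
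\begin{equation}\label{eq:discrepancy-order}
A_{X,\Delta+G}(E)=A_{X,\Delta}(E)-\ord_EG.
\end{equation}
An effective Cartier divisor $G$ has $\ord_EG>0$ exactly when $\Cent_XE\subseteq\Supp G$.

Let $Y$ be a regular variety. For an effective Cartier divisor $G$ and a point $y\in Y$, the \emph{multiplicity} $\mult_yG$ is the largest $\mu$ such that a local equation of $G$ lies in $\mathfrak m_y^\mu$. A reduced divisor $S=\sum_iS_i$ is \emph{SNC} if, at each point, the equations of the components through that point are part of a regular system of parameters. The \emph{strata} of $(Y,S)$ are $Y$ itself and the irreducible components of the intersections $\bigcap_{i\in I}S_i$. They are regular varieties, and every point lies on a unique smallest stratum.

We need two basic facts about discrepancies on a regular variety $Y$, both valid over any field; see \cite[\S2.1, especially Corollary 2.11]{Kol13}.
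\begin{enumerate}[(1)]
\item If $\sigma\colon Y'\to Y$ blows up a regular subvariety of codimension $c\geq2$, with exceptional divisor $F$, then $Y'$ is regular and $K_{Y'}=\sigma^*K_Y+(c-1)F$.
\item If $S$ is a reduced SNC divisor, possibly zero, then $A_{Y,S}(E)$ is a nonnegative integer for every prime divisor $E$ over $Y$.
\end{enumerate}

\subsection{Degrees and prime avoidance}\label{subsec:degrees}

Both lemmas below are standard. We include the proofs to make clear that they hold over finite and imperfect fields.

\begin{lemma}\label{lem:degree}
Let $Z$ be a regular projective variety of dimension $e\geq1$ over a field, and let $H$ be a very ample divisor on $Z$. Then $\mult_zG\leq(G\cdot H^{e-1})$ for every effective Cartier divisor $G$ and every point $z\in Z$.
\end{lemma}

\begin{proof}
We may assume that $\mu\coloneqq\mult_zG>0$. Embed $Z$ by $H$. Let $K$ be an algebraic closure of $\kappa(z)$, and let $z'$ be a $K$-point of $Z_K$ over $z$. The scheme $G_K$ is Cohen--Macaulay of pure dimension $e-1$. Hence $e-1$ general hyperplanes through $z'$ cut $G_K$ in a finite scheme of length $(G\cdot H^{e-1})$. Let $(B,\mathfrak n)$ be the quotient of $\OO_{Z_K,z'}$ by the equations of these hyperplanes. Since $\dim B\geq1$, we have $\mathfrak n^i\ne\mathfrak n^{i+1}$ for all $i$. The image $f\in B$ of a local equation of $G$ lies in $\mathfrak n^\mu$. Thus,
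\[
(G\cdot H^{e-1})\geq\length(B/fB)\geq\length(B/\mathfrak n^\mu)\geq\mu.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:avoidance}
Let $L$ be a semiample Cartier divisor on a projective variety $X$ of dimension $n$ over a field $k$, and let $\Sigma\subset X$ be a finite set of points. There are integers $m_i>0$ and divisors $G_i\in|m_iL|$, for $i=1,2,\ldots$, such that no $G_i$ contains a point of $\Sigma$ and no point of $X$ lies on $G_i$ for more than $n$ indices $i$.
\end{lemma}

\begin{proof}
Let $\phi\colon X\to\PP^M_k$ be the morphism given by a base point free multiple of $L$. By homogeneous prime avoidance \cite[Tag 00JS]{Stacks}, for any finite set of points of $\PP^M_k$ there is a form of positive degree over $k$ vanishing at none of them. Pulling back such forms by $\phi$, choose the $G_i$ successively so that $G_i$ misses $\Sigma$ and the generic points of the irreducible components of
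\[
X_J\coloneqq\bigcap_{j\in J}\Supp G_j
\qquad\text{for all }J\subseteq\{1,\ldots,i-1\},
\]
where $X_\varnothing=X$. By induction, $\dim X_J\leq n-|J|$ whenever $X_J\ne\varnothing$. In particular, $X_J$ is empty if $|J|=n+1$.
\end{proof}

\section{Main results and proofs}\label{sec:results}

\subsection{Multiplicities on strata}\label{subsec:local}

To prove \eqref{eq:local}, we first arrange that one component of the boundary has order one along $E$. After a blow-up inside that component, the center of $E$ leaves its strict transform, and the exceptional divisor takes over its role. This makes an induction possible.

\begin{proposition}\label{prop:local}
Let $S$ be a reduced SNC divisor on a regular variety $Y$, and let $E$ be a prime divisor over $Y$. Let $y$ be the generic point of $\Cent_YE$, and let $Z$ be the smallest stratum of $(Y,S)$ containing $y$. If $G$ is an effective Cartier divisor with $Z\not\subseteq\Supp G$, then
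\[
\ord_EG\leq\mu\,A_{Y,S}(E),\qquad\text{where }\mu\coloneqq\mult_y(G|_Z).
\]
\end{proposition}

\begin{proof}
We first reduce to the case in which
\begin{equation}\label{eq:order-one}
\ord_ET=1\quad\text{for some component }T\text{ of }S.
\end{equation}
On $\widetilde Y\coloneqq Y\times\A^1$, put $T\coloneqq Y\times\{0\}$, $\widetilde S\coloneqq S\times\A^1+T$, and $\widetilde G\coloneqq G\times\A^1$. Let $W\to Y$ be a normal model containing $E$. At the generic point of $E\times\{0\}$, the variety $W\times\A^1$ is regular, and the divisors $E\times\A^1$ and $W\times\{0\}$ cross transversally. Their coefficients in the crepant pullback of $\widetilde S$ are $1-A_{Y,S}(E)$ and $1$. Blowing up $E\times\{0\}$ therefore produces a prime divisor $\widetilde E$ over $\widetilde Y$ with
\[
\ord_{\widetilde E}T=1,\qquad
\ord_{\widetilde E}\widetilde G=\ord_EG,\qquad
A_{\widetilde Y,\widetilde S}(\widetilde E)=A_{Y,S}(E).
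\]
Its center has generic point $(y,0)$, and the smallest stratum through this point is $Z\times\{0\}$, so $\mu$ is unchanged too. We may thus assume \eqref{eq:order-one}.

We now use induction on the nonnegative integer $A_{Y,0}(E)$, over all data satisfying \eqref{eq:order-one}. If $\mu=0$, then $y\notin\Supp G$ and $\ord_EG=0$. Suppose that $\mu>0$. Shrink $Y$ around $y$ so that $S=T+S_1+\cdots+S_r$ and $Z=T\cap S_1\cap\cdots\cap S_r$. Put
\[
V\coloneqq
\begin{cases}
T\cap S_1&\text{if }r\geq1,\\
\overline{\{y\}}&\text{if }r=0.
\end{cases}
\]
After shrinking again, $V$ is a regular subvariety with $y\in V\subsetneq T$. For $r=0$, the inclusion is strict because $\Supp G$ contains $y$ but not $Z=T$. Hence $V$ has codimension $c\geq2$ in $Y$.

Let $\sigma\colon Y'\to Y$ be the blow-up of $V$, with exceptional divisor $F$. Denote the strict transforms of $T$ and $S_i$ by $T'$ and $S_i'$. The divisor $S'\coloneqq F+T'+\sum_iS_i'$ is reduced SNC. Let $y'\in F$ be the generic point of $\Cent_{Y'}E$, which maps to $y$, and let $Z'$ be the smallest stratum of $(Y',S')$ containing $y'$. From $1=\ord_ET=\ord_ET'+\ord_EF$ and $\ord_EF\geq1$, we get
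\[
\ord_EF=1\qquad\text{and}\qquad y'\notin T'.
\]
Thus $(Y',S')$ satisfies \eqref{eq:order-one}, and $A_{Y',0}(E)=A_{Y,0}(E)-(c-1)<A_{Y,0}(E)$. The induction hypothesis therefore applies on $(Y',S')$.

\smallskip
\emph{Case $r\geq1$.} Here $K_{Y'}+S'=\sigma^*(K_Y+S)$. The morphism $F\to V$ is a $\PP^1$-bundle with section $F\cap S_1'$, and $S_i'=\sigma^*S_i$ for $i\geq2$. Consequently, $Z'\to Z$ is an isomorphism if $y'\in S_1'$, and a $\PP^1$-bundle otherwise. In both cases, a regular system of parameters of $\OO_{Z,y}$ extends to one of $\OO_{Z',y'}$. Hence $Z'\not\subseteq\Supp\sigma^*G$ and $\mult_{y'}(\sigma^*G|_{Z'})=\mu$. The induction hypothesis for $\sigma^*G$ gives
\[
\ord_EG\leq\mu\,A_{Y',S'}(E)=\mu\,A_{Y,S}(E).
\]

\emph{Case $r=0$.} Here $Z'=F$ and $K_{Y'}+S'=\sigma^*(K_Y+S)+(c-1)F$, so that $A_{Y',S'}(E)\leq A_{Y,S}(E)-1$. Write $\sigma^*G=G'+mF$, where $G'$ is the strict transform and $m=\mult_yG\leq\mu$. The point $y'$ lies on the generic fiber $\PP^{c-1}_{\kappa(y)}$ of $F\to V$. On this fiber, $G'$ cuts out the hypersurface of degree $m$ defined by the initial form of an equation of $G$ at $y$. Lemma \ref{lem:degree}, applied over $\kappa(y)$, shows that $\mult_{y'}(G'|_F)\leq m$. The induction hypothesis for $G'$ gives
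\[
\ord_EG=m+\ord_EG'\leq m+m\,A_{Y',S'}(E)\leq m\,A_{Y,S}(E)\leq\mu\,A_{Y,S}(E).\qedhere
\]
\end{proof}

\begin{example}\label{ex:sharp}
The constant in Proposition \ref{prop:local} is optimal, and it cannot be replaced by $\mult_yG$. Let $Y=\A^2$ with coordinates $u,v$, let $S=\divisor(u)$, and let $G=\divisor(u-v^\mu)$ with $\mu\geq2$. Let $E$ be the exceptional divisor of the weighted blow-up of the origin $y$ with weights $(\mu,1)$. Then $A_{Y,S}(E)=1$ and $\ord_EG=\mult_y(G|_S)=\mu$, whereas $\mult_yG=1$.
\end{example}

\subsection{Semiample perturbations}\label{subsec:perturbations}

It remains to apply Proposition \ref{prop:local} on a log resolution and to average.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $n\coloneqq\dim X$, and let $\pi\colon Y\to X$ be a projective log resolution. The crepant pullback $\Delta_Y$ of $\Delta$ is supported on a reduced SNC divisor $S$. Its coefficients are at most one, because $(X,\Delta)$ is sub-lc. Thus $\Delta_Y\leq S$, and
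\begin{equation}\label{eq:comparison}
0\leq A_{Y,S}(E)\leq A_{Y,\Delta_Y}(E)=A_{X,\Delta}(E)
\end{equation}
for every $E$. Fix a very ample divisor $H$ on $Y$. Let $\Sigma\subset X$ be the finite set of images of the generic points of the strata of $(Y,S)$.

Consider first a semiample Cartier divisor $L$ on $X$. Choose $C\geq0$ such that
\[
(\pi^*L\cdot H^{\dim Z-1}\cdot Z)\leq C
\]
for all strata $Z$ of positive dimension, and take $G_i\in|m_iL|$ as in Lemma \ref{lem:avoidance}. Since $G_i$ misses $\Sigma$, the divisor $\pi^*G_i$ contains no stratum. For every stratum $Z$ and every $y\in Z$, we have $\mult_y(\pi^*G_i|_Z)\leq m_iC$. This is Lemma \ref{lem:degree} if $\dim Z\geq1$, and the multiplicity is zero if $\dim Z=0$. By Proposition \ref{prop:local} and \eqref{eq:comparison},
\[
\ord_EG_i\leq m_iC\,A_{X,\Delta}(E)
\]
for all $i$ and $E$. For a given $E$, the generic point of $\Cent_XE$ lies on $G_i$ for at most $n$ indices, and $\ord_EG_i=0$ for all the others. Hence, for each $N\geq1$, the effective $\Q$-Cartier $\Q$-divisor
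\[
L^{(N)}\coloneqq\frac1N\sum_{i=1}^N\frac1{m_i}G_i\sim_{\Q}L
\]
satisfies
\begin{equation}\label{eq:average}
\ord_EL^{(N)}\leq\frac{nC}{N}\,A_{X,\Delta}(E)
\qquad\text{for every prime divisor }E\text{ over }X.
\end{equation}

Now write $D\sim_{\K}\sum_jb_jL_j$ with $b_j\in\K_{>0}$ and $L_j$ semiample and Cartier. Let $C_j$ be the constant chosen above for $L_j$. Take $N\geq1$ with $n\sum_jb_jC_j\leq\epsilon N$, and set
\[
D_\epsilon\coloneqq\sum_jb_jL_j^{(N)}.
\]
This is an effective $\K$-Cartier $\K$-divisor with $D_\epsilon\sim_{\K}D$. By \eqref{eq:average}, we have $0\leq\ord_ED_\epsilon\leq\epsilon A_{X,\Delta}(E)$ for every $E$. In view of \eqref{eq:discrepancy-order}, this is \eqref{eq:main-bound}.
\end{proof}

\end{document}
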